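# A short proof of the Liouville principle for exponential integrals and incomplete gamma functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hebisch proved a Liouville principle for integration in terms of exponential integrals and incomplete gamma functions, irrational parameters included. We give a short, self-contained proof of the full theorem. At each step of the tower, every term of the formula is an eigenvector, modulo derivatives, of an auxiliary derivation. The terms with nonzero eigenvalue add up to a derivative, and in the others the new transcendental can be replaced by an integer. The proof uses no partial fractions, pole analysis, traces or structure theorems.

## 1. The theorem

All fields have characteristic 0. The derivation of a differential field is written $D$ or $'$, and $E^{\rm alg}$ denotes an algebraic closure of $E$. The following definitions are those of [H1].

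A *gamma extension* of $E$ is a differential field $E(\theta_1,\dots,\theta_n)$ in which each $\theta=\theta_i$ satisfies one of the conditions below, with $u,v,w\in E(\theta_1,\dots,\theta_{i-1})$.

1. $\theta$ is algebraic over $E(\theta_1,\dots,\theta_{i-1})$.
2. $\theta'/\theta=u'$.
3. $\theta'=u'/u$.
4. $\theta'=u'/v$, where $u'=v'u$.
5. $\theta'=wu'$, where $u'=v'u$ and $w^k=v^m$ for integers $k,m$ with $-k<m<0$.
6. $\theta'=w'u$, where $v'=w'/w$ and $u'=((a-1)v'-w')u$ for an irrational constant $a$.

New constants are allowed. The extension is *rational* if only cases 1–5 occur.

The field $E$ is *log-explicit* if it has the following property. Whenever $\sum c_ju_j'/u_j=v'$ in an algebraic extension $M$ of $E$, with constants $c_j$ linearly independent over $\mathbb Q$, each $u_j'/u_j$ is the derivative of an element of $M$.

**Theorem 1** (Hebisch [H1, Theorem 13]). *Let $E$ be log-explicit, and let $f\in E$ have an integral in a gamma extension of $E$. Then*

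$$
f=v_0'+\sum_{i\in I_1}c_i\frac{v_i'}{v_i}+\sum_{i\in I_2}c_iv_i'\frac{u_i}{v_i}+\sum_{i\in I_3}c_iv_i'w_iu_i+\sum_{i\in I_4}c_iw_i'u_i, \tag{1}
$$

*where the sums are finite, all the data are algebraic over $E$, the $c_i$ are constants, and:*

- *for $i\in I_2\cup I_3$, we have $u_i'=v_i'u_i$;*
- *for $i\in I_3$, we have $w_i^{k_i}=v_i^{m_i}$ with coprime integers $k_i,m_i$ such that $-k_i<m_i<0$;*
- *for $i\in I_4$, we have $v_i'=w_i'/w_i$ and $u_i'=((a_i-1)v_i'-w_i')u_i$ with an irrational constant $a_i$.*

*If the gamma extension is rational, then the sum over $I_4$ is absent and $E$ need not be log-explicit.*

## 2. Earlier work and what is new

Singer, Saunders and Caviness [SSC] extended Liouville's theorem to a class of functions that includes error functions and logarithmic integrals. Leerawat and Laohakosol [LL] added exponential integrals and incomplete gamma functions with rational parameter. Both papers also cover nonclassical functions that we do not treat.

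The only earlier proof of the full Theorem 1 that I know is Hebisch's, which follows the method of [SSC]. It rests on eleven lemmas (Lemmas 1–5, 8, 11 and 14–17 of [H1]). It also uses three results of Rosenlicht based on Kähler differentials ([R], Proposition 4 and Theorems 1 and 2) and a theorem of Kolchin on constants. That proof propagates log-explicitness up the tower, determines the possible form of each term, and then descends by traces and partial fractions. Exponentials and primitives need separate arguments.

We borrow three ideas.

- A derivation $\partial$ commuting with $D$, together with a splitting $D=D_0+h\partial$, is an algebraic form of Liouville's original method; see also Khovanskii [K]. Hebisch [H2] used it for elementary and elliptic integrals and the Lambert function.
- A gamma term can be described by one first-order equation. For rational parameters this appears in Blake [B, Definition 2.1], who quotes the Liouville principle from [SSC] and [H1].
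- Specializing a transcendental constant is a classical device; compare [SSC, Lemma 2.1]. We prove the case we need.

The argument of [H2] depends on the formula $\partial(y\,Dz)=D(y\,\partial z)$ for $y$ an algebraic function of $z$. This formula is false for exponential integrals and gamma functions. Two things are new here.

1. The error in that formula is a constant multiple of $y\,Dz$ itself (identity (4) below). Linear algebra therefore removes all terms for which the formula fails, and we never need to determine their form. One argument handles cases 2–6.
2. The logarithms $v_i$, $i\in I_4$, are left out of the induction. Log-explicitness is then used only once, at the end, and only for $E$. This also gives a Liouville principle with irrational parameters over every differential field (Theorem 2).

Beyond linear algebra, we use two textbook facts. One is the primitive element theorem. The other is that derivations extend uniquely to algebraic extensions. In particular, a subfield algebraic over a differential subfield is itself differential, and a derivation that kills a subfield kills every element algebraic over it.

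## 3. Terms

We prove both parts of Theorem 1 together. In the *rational case*, gamma extensions are understood to be rational and the constants $b$ below are restricted to $\mathbb Q$. Nothing else changes.

A *term* in a differential field $K$ is an expression $yz'$ with $y,z\in K^\times$ and

$$
\frac{y'}{y}=r(z)\,z',\qquad\text{where}\quad r(X)=0,\quad r(X)=-\frac1X,\quad\text{or}\quad r(X)=1+\frac bX \tag{2}
$$

for a constant $b\in K$. We regard $y,z,r$ as part of the term. Informally, the terms are the constant multiples of $z'$, $z'/z$ and $z^be^zz'$.

Let $S(K)\subseteq K$ be the set of finite sums of terms, including the empty sum. Multiplying $y$ by a nonzero constant preserves (2), so $S(K)$ is a vector space over the constants of $K$. It contains all derivatives: take $y=1$ and $r=0$.

**Theorem 2.** *Let $E$ be any differential field. If $f\in E$ has an integral in a gamma extension of $E$, then $f\in S(E^{\rm alg})$.*

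## 4. Descent

In both lemmas, $K$ is an algebraically closed differential field, $L$ is a differential extension of $K$, and $L$ is algebraic over $K(t)$ for some $t\in L$ transcendental over $K$.

**Lemma 3.** *If $Dt=0$, then $S(L)\cap K\subseteq S(K)$.*

*Proof.* We substitute an integer for $t$. Let $f=\sum y_iz_i'\in K$ be a sum of terms in $L$. Let $\Sigma$ be the finite set consisting of the $y_i^{\pm1}$, the $z_i^{\pm1}$ and the constants $b_i$ that occur. Write $K(t,\Sigma)=K(t)[\xi]$, and let $P(Y)$ be the monic minimal polynomial of $\xi$ over $K(t)$. Put $P_Y=dP/dY$.

Choose a common denominator $q\in K[t]\setminus\{0\}$ such that $R=K[t,1/q]$ contains the coefficients of $P$, and $A=R[\xi]$ contains $\Sigma$, $D\xi$ and $1/P_Y(\xi)$. Then $A$ is stable under $D$, and $A\cong R[Y]/(P)$.

Choose an integer $n$ with $q(n)\ne0$, and a root $\xi_0\in K$ of $P|_{t=n}$. The assignments $t\mapsto n$, $\xi\mapsto\xi_0$ define a $K$-algebra homomorphism $\varphi:A\to K$.

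The additive map $\delta=\varphi D-D\varphi$ satisfies $\delta(\alpha\beta)=\varphi(\alpha)\delta(\beta)+\varphi(\beta)\delta(\alpha)$. It kills $K$ and $t$, and hence kills $R$. Applying it to $P(\xi)=0$ gives $\varphi(P_Y(\xi))\,\delta(\xi)=0$. Since $P_Y(\xi)$ is a unit of $A$, we get $\delta(\xi)=0$. Thus $\varphi$ commutes with $D$.

So $\varphi$ preserves the equations (2) and sends constants to constants. It fixes rational numbers and sends the units $y_i,z_i$ to nonzero elements. Therefore $f=\varphi(f)=\sum\varphi(y_i)\varphi(z_i)'$ lies in $S(K)$. ∎

**Lemma 4.** *If $Dt=h\,e(t)$ with $h\in S(K)$ and $e\in\mathbb Q(X)$, then $S(L)\cap K\subseteq S(K)$.*

We need only $e=1$, for primitives, and $e=X$, for exponentials.

*Proof.* Suppose first that $L$ has a constant $s\notin K$. Then $s$ is transcendental over $K$ and $L$ is algebraic over $K(s)$, so Lemma 3 applies with $s$ in place of $t$. We may therefore assume that the constant field $C$ of $L$ is contained in $K$.

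Let $\partial$ be the derivation of $L$ with $\partial K=0$ and $\partial t=e(t)$. The derivation $\partial D-D\partial$ kills $K$. It also kills $t$, because $\partial Dt=h\,e_X(t)\,e(t)=D\partial t$, where $e_X=de/dX$. Hence $\partial$ and $D$ commute on $L$.

*Step 1: terms are eigenvectors modulo derivatives.* For $\rho\in C[X,X^{-1}]$ and $x\in L^\times$ we have

$$
D(\rho(x)\,\partial x)=\partial(\rho(x)\,Dx), \tag{3}
$$

since both sides equal $\rho_X(x)\,Dx\,\partial x+\rho(x)\,D\partial x$. Define the *weight* of a term $y\,Dz$ in $L$ to be

$$
\lambda=\frac{\partial y}{y}-r(z)\,\partial z .
$$

By (3) and (2), $D\lambda=\partial\bigl(Dy/y-r(z)Dz\bigr)=0$, so $\lambda\in C$. Using $Dy=y\,r(z)Dz$ once more, we obtain

$$
\partial(y\,Dz)-D(y\,\partial z)=\partial y\,Dz-Dy\,\partial z=\lambda\,y\,Dz. \tag{4}
$$

The map $\partial$ is $C$-linear and preserves the subspace $DL$ of derivatives. It therefore acts on the $C$-vector space $L/DL$. By (4), the class of a term of weight $\lambda$ lies in the $\lambda$-eigenspace.

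*Step 2: only weight zero is needed.* Let $f=\sum y_iDz_i\in K$ be a sum of terms in $L$, with weights $\lambda_i$. Since $\partial f=0$, the class of $f$ lies in the $0$-eigenspace. A sum of eigenspaces for distinct eigenvalues is direct, so

$$
f=Dv+\sum_{\lambda_i=0}y_i\,Dz_i\qquad\text{for some }v\in L.
$$

If $v\neq 0$, then $Dv$ is itself a term of weight $0$, with $(y,z,r)=(1,v,0)$. After renaming, we may thus assume that $f=\sum y_iDz_i$ with all $\lambda_i=0$.

*Step 3: make $t$ a constant.* Put $c=\sum y_i\,\partial z_i$. Summing (4) gives $Dc=\partial f=0$, so $c\in C\subseteq K$.

The derivation $D_0=D-h\partial$ agrees with $D$ on $K$, and $D_0t=0$. The coefficients of the $r_i$ lie in $C$, so they are also constants for $D_0$. Moreover,

$$
\frac{D_0y_i}{y_i}-r_i(z_i)\,D_0z_i=-h\lambda_i=0,\qquad\quad \sum y_i\,D_0z_i=f-ch .
$$

Thus $f-ch\in K$ is a sum of terms in the differential field $(L,D_0)$. Lemma 3, applied to this extension of $(K,D)$, gives $f-ch\in S(K)$. Since $ch\in S(K)$, we conclude that $f\in S(K)$. ∎

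## 5. Proofs of the theorems

**Proof of Theorem 2.** Let $f=g'$ with $g$ in the gamma extension $F=E(\theta_1,\dots,\theta_n)$. Let $K_i$ be the algebraic closure of $E(\theta_1,\dots,\theta_i)$ in $F^{\rm alg}$. Then $f\in S(K_n)$ and $K_0=E^{\rm alg}$. It suffices to show, for each $i$, that

$$
S(K_i)\cap K_{i-1}\subseteq S(K_{i-1}).
$$

If $\theta_i$ is algebraic over $K_{i-1}$, then $K_i=K_{i-1}$. Otherwise $\theta_i'=h\theta_i$ (case 2) or $\theta_i'=h$ (cases 3–6), with $h\in K_{i-1}$. Either $h=0$, or $h$ is a term $yz'$ in $K_{i-1}$, as follows.

| case | $h$ | $y$ | $z$ | $r(X)$ |
|---|---|---|---|---|
| 2 | $u'$ | $1$ | $u$ | $0$ |
| 3 | $u'/u$ | $1/u$ | $u$ | $-1/X$ |
| 4 | $u'/v$ | $u/v$ | $v$ | $1-1/X$ |
| 5 | $wu'$ | $wu$ | $v$ | $1+(m/k)/X$ |
| 6 | $w'u$ | $-u$ | $-w$ | $1+(a-1)/X$ |

(In case 6, $h\ne0$ forces $uv'\neq0$, so the equation for $u'$ shows that $a\in K_{i-1}$.) Hence $h\in S(K_{i-1})$, and Lemma 4 gives the required inclusion. ∎

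**Proof of Theorem 1.** By Theorem 2, it remains to write each term $yz'$ in $E^{\rm alg}$ in the form (1).

If $r=0$, then $y$ is constant and $yz'=(yz)'$. If $r=-1/X$, then $c=yz$ is constant and $yz'=c\,z'/z$, which is a summand of type $I_1$.

Now let $r=1+b/X$. Replacing $y$ by $yz^{\pm1}$ replaces $b$ by $b\pm1$ in (2). Equation (2) also gives the integration by parts formulas

$$
yz'=y'-b\,(y/z)\,z',\qquad\quad (b+1)\,yz'=(yz)'-(yz)\,z' .
$$

For rational $b$, apply the first formula while $b\ge0$ and the second while $b<-1$. Up to derivatives and constant factors, this leaves three cases.

- *$b=-1$.* Put $v=z$ and $u=yz$. Then $u'=v'u$ and $yz'=v'u/v$, which is of type $I_2$.

- *$b=m/k$ in lowest terms, with $-k<m<0$.* Put $v=z$, choose $w\in E^{\rm alg}$ with $w^k=v^m$, and put $u=y/w$. Then $w'/w=bz'/z$, so $u'=v'u$. Thus $yz'=v'wu$ is of type $I_3$.

- *$b$ irrational.* Put $a=b+1$, $w=-z$ and $u=-y$. Then $yz'=w'u$, and (2) becomes
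$$
(a-1)\frac{w'}{w}-\frac{u'}{u}=w'. \tag{5}
$$
The constants $a-1$ and $-1$ are linearly independent over $\mathbb Q$. Since $E$ is log-explicit, $w'/w=v'$ for some $v\in E^{\rm alg}$. Then $u'=((a-1)v'-w')u$, so $w'u$ is of type $I_4$.

Only the last case uses log-explicitness or produces a summand of type $I_4$. It does not occur in the rational case. This proves both parts of the theorem. ∎

## 6. Complements

**A criterion over every field.** The converse of Theorem 2 holds for every $E$. Given $f\in E\cap S(E^{\rm alg})$, rewrite its terms as above, stopping at (5) when $b$ is irrational. Adjoin to $E$ the finitely many algebraic elements involved, then a logarithm of each $w$ in (5), and then a primitive of each summand of type $I_1,\dots,I_4$. The result is a gamma extension containing an integral of $f$. Hence $f\in E$ has an integral in a gamma extension if and only if $f\in S(E^{\rm alg})$.

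**Lambert functions.** Theorems 1 and 2 remain true if the tower may also contain Lambert steps $\theta=W(u)$, that is,
$$
\theta'=\frac{u'}{u}\cdot\frac{\theta}{1+\theta}.
$$
For such a step, apply Lemma 4 with $h=u'/u$ and $e=X/(1+X)$.
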